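# DECONVOLUTION WHEN THE ERROR CHARACTERISTIC FUNCTION VANISHES ON CURVED SURFACES

Claude

*Autonomous unpublished manuscript*

Minimax theory for deconvolution with a vanishing error characteristic function has been essentially one-dimensional, and does not cover even an error that is uniform on a disc. We treat errors in $\mathbb R^d$, $d\ge2$, whose characteristic function vanishes to order $\mu$ on a sequence of convex hypersurfaces. For Sobolev classes we show that (a) the classical rate is attainable if and only if the target has $2\mu-1$ bounded moments; (b) when $\mu<(d+1)/2$, and in particular for simple zeros, the minimax exponent under fewer moments, or none, is explicit and is attained by thresholding an exact inverse; and (c) for equally spaced spheres and no moments, a different exponent takes over at $\mu=(d+1)/2$. Curvature permits rates faster than $n^{-1/(2\mu)}$, which limits every ridge or kernel method and, in one dimension, every estimator.

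**1. Introduction.** Multivariate measurement errors are often bounded and symmetric, as when a location is displaced at random within a disc. The characteristic function of such an error typically vanishes on infinitely many hypersurfaces. Multivariate minimax theory, as developed by Comte and Lacour [4] and Lepski and Willer [16], excludes this.

Much more is known on the line. Hall and Meister [11] introduced ridge estimators for errors whose characteristic function has periodic zeros of order $\mu$. They found optimal rates over subclasses of a Sobolev ball, and showed that no amount of smoothness gives mean integrated squared error smaller than $n^{-1/(2\mu)}$. Conditions on the support or tails of the target were exploited by Groeneboom and Jongbloed [10], Feuerverger, Kim and Sun [8], Meister [17] and Delaigle and Meister [5].

Belomestny and Goldenshluger [2] singled out two questions: what is the best rate in the presence of zeros, and when is it the classical one? They and Goldenshluger and Kim [9] gave answers for zeros lying on arithmetic progressions. The underlying inversion formulae can be applied coordinatewise when the error has independent components; see Benešová, van Es and Tegelaar [3]. They do not apply to curved zero sets, for which we know of no optimal rates.

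In this paper we address both questions for curved zero sets. The answers are not those that one dimension suggests. For example, if the error is uniform on a ball in $\mathbb R^d$, then up to a logarithmic factor the minimax risk over a Sobolev ball of order $\beta$ is

$$n^{-2\beta/\{2\beta(1+1/d)+2d+1\}}.$$

As $\beta$ grows this approaches $n^{-d/(d+1)}$. For an error uniform on a cube, no estimator improves on $n^{-1/2}$. For the ball, one bounded moment restores the classical rate $n^{-2\beta/(2\beta+2d+1)}$, and no lower moment does.

Our estimator does not damp the frequencies near the zeros. It inverts the convolution exactly, using a kernel that is not square-integrable. Curvature forces the resulting noise to spread out in space, so that its amplitude is small although its energy is infinite. Since the target has total mass one, a threshold removes this noise at little cost.

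Several ingredients are borrowed. The inverse is of the limiting-absorption type studied by Agmon and Hörmander [1]. Choosing it to look away from the origin extends the one-sided formulae of [2, 9, 10]. Splitting a kernel into a near part, controlled in $L_2$, and a far part, controlled uniformly, is the device of Tomas [21]. One lower bound is modelled on Knapp's example in restriction theory (see Stein [20]), and the use of thresholding under an $L_1$ constraint follows Donoho and Johnstone [6].

**2. Methodology.** We observe independent copies $W_1,\dots,W_n$ of $W=X+\delta$ in $\mathbb R^d$, where $d\ge2$ and $X$ and $\delta$ are independent. The density $f$ of $X$ is to be estimated. The density $f_\delta$ of $\delta$ is known, bounded and compactly supported. Write $g^{\rm ft}(t)=\int e^{it\cdot x}g(x)\,dx$ and $\varphi=f_\delta^{\rm ft}$, and let $\|\cdot\|$ be the $L_2$ norm. The symbols $\lesssim$ and $\asymp$ denote bounds up to constants that are free of $n$, $f$ and the smoothing parameters.

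We use the following multivariate form of the oscillation condition in [11]. There are an integer $\mu\ge1$, a number $\nu>0$, a set $\mathcal D$ whose complement is a bounded open convex neighbourhood of $0$, and smooth functions $a$ and $\Psi$ on $\mathcal D$, with $\Psi$ real, such that on $\mathcal D$

$$\varphi(t)=a(t)\,\{\sin\Psi(t)\}^{\mu},\tag{2.1}$$

and, for all multi-indices $\alpha$,

$$|a|\asymp|t|^{-\nu},\quad|\partial^\alpha a|\lesssim|t|^{-\nu-|\alpha|},\quad\Psi\asymp|t|,\quad|\nabla\Psi|\asymp1,\quad|\partial^\alpha\Psi|\lesssim|t|^{1-|\alpha|}.\tag{2.2}$$

We assume that $\mathcal D$ is the union of the level sets $\Sigma_\rho=\{\Psi=\rho\}$ for $\rho\ge\rho_0$, where $\sin\rho_0\ne0$, and that

$$\Sigma_\rho\text{ bounds a convex body and has principal curvatures }\gtrsim1/\rho.\tag{2.3}$$

These conditions are in force throughout. Any zeros outside $\mathcal D$ are accounted for by

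$$\varepsilon_n=\int_{\mathcal D^c}\frac{dt}{1+n|\varphi(t)|^2}.$$

If there are none, then $\varepsilon_n\asymp n^{-1}$. There are three main families of examples.

(i) If $f_\delta\propto(1-|x|^2)_+^b$ with $b\ge0$, then $\varphi\propto|t|^{-d/2-b}J_{d/2+b}(|t|)$. The modulus–phase representation of the Bessel function gives (2.1)–(2.3) with $\mathcal D=\{|t|\ge1\}$, $\mu=1$, $\nu=(d+1)/2+b$ and $\varepsilon_n\asymp n^{-1}$. The case $b=0$ is the uniform law on a ball. Invertible linear images and convolution powers of these laws are also covered.

(ii) Let $\delta$ be uniform on any symmetric convex body with smooth, positively curved boundary and support function $h$. For large $|t|$, stationary phase gives $\varphi=\Re(e^{ih}b)$, where $b$ satisfies the conditions on $a$ in (2.2) with $\nu=(d+1)/2$; see Herz [12] and Sogge [19]. Thus (2.1)–(2.3) hold with $\mu=1$, $a=|b|$ and $\Psi=h+\arg b+\pi/2$. Here $\varepsilon_n=O(n^{-c})$ for some $c>0$, since $\varphi$ is analytic, and $c=1/2$ is allowed if $\nabla\varphi\neq0$ at the zeros.

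(iii) A sum of $\mu\ge3$ independent uniform unit vectors in $\mathbb R^3$, and its projection onto a plane, have $\varphi=(\sin|t|/|t|)^\mu$. Here $\Psi=|t|$.

To construct the estimator, fix smooth functions $\chi$, $\chi_0$ and $s$ with values in $[0,1]$, as follows. Let $\chi=1$ on $\{|t|\le1\}$ and $\chi=0$ on $\{|t|\ge2\}$. Let $\chi_0=1$ near the closure of $\mathcal D^c$, with compact support containing no zero of $\varphi$ in $\mathcal D$. Let $s=0$ on $(-\infty,-\frac14]$ and $s=1$ on $[\frac14,\infty)$. For a large frequency cut-off $K$, put $\chi_K=\chi(\cdot/K)-\chi_0$.

Low frequencies are estimated by a ridge. With $\hat f_W^{\rm ft}$ denoting the empirical characteristic function, define $\tilde f_0$ by

$$\tilde f_0^{\rm ft}=\chi_0\,\bar\varphi\,\hat f_W^{\rm ft}\big/(|\varphi|^2+n^{-1}).$$

For the remaining frequencies we use the distributions

$$R^l_\pm(\rho)=\lim_{\eta\downarrow0}\{\sin(\rho\pm i\eta)\}^{-l},$$

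which satisfy $(\sin\rho)^lR^l_\pm=1$. Let $\mathbf n=\nabla\Psi/|\nabla\Psi|$. For a unit vector $e$, define the kernel $k_e$ by

$$k_e^{\rm ft}=\frac{\chi_K}{a}\Big[s(e\cdot\mathbf n)\,R_-^\mu(\Psi)+\{1-s(e\cdot\mathbf n)\}\,R_+^\mu(\Psi)\Big].\tag{2.4}$$

This distribution has compact support, so $k_e$ is a smooth function. For every $e$,

$$k_e*f_\delta=v_K,\qquad\text{where }v_K^{\rm ft}=\chi_K.\tag{2.5}$$

Choose $e(x)$ measurably from a fixed finite set of unit vectors so that $e(x)\cdot x\ge0.9|x|$. Put

$$\tilde f(x)=\Re\Big\{\tilde f_0(x)+\frac1n\sum_{j=1}^nk_{e(x)}(x-W_j)\Big\}.$$

Given a radius $L$ and a threshold $\tau$, our estimator is

$$\hat f(x)=\begin{cases}\tilde f(x),&|x|\le L,\\ \{\tilde f(x)-\tau\}_+,&|x|>L.\end{cases}\tag{2.6}$$

When $\mu$ is large, $k_e$ grows at infinity. In the absence of moments it must then be truncated. For this case we fix any $e$, put $k^L=k_e\,\chi(\cdot/L)$, and use

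$$\hat f(x)=\Big[\Re\Big\{\tilde f_0(x)+\frac1n\sum_{j=1}^nk^L(x-W_j)\Big\}-A\tau\Big]_+,\tag{2.7}$$

where $A$ is a sufficiently large constant depending only on $f_\delta$ and the fixed cut-off functions.

**3. Smoothing-parameter choice.** Suppose that $E|X|^p\le C$, where $p\ge0$. The value $p=0$ means that no tail condition is imposed. Put

$$\theta=\frac{(2\mu-1-p)_+}{d+2p}.$$

We express $L$ and $\tau$ in terms of $K$. In each of three cases we also define a quantity $V_n(K)$, which will play the role of the variance.

*Case A1: $p\ge2\mu-1$.* Use (2.6) with $L=\infty$, and put $V_n(K)=K^{2\nu+d}/n$.

*Case A2: $p<2\mu-1$ and $\mu<(d+1)/2$.* Use (2.6) with

$$L=(n/K^{2\nu+d})^{1/(d+p+2\mu-1)},\qquad\tau=L^{-d-p},$$

and put $V_n(K)=L^{-d-2p}=(K^{2\nu+d}/n)^{1/(1+\theta)}$.

*Case B: $p=0$ and $\mu\ge(d+1)/2$.* Use (2.7) with

$$\tau=V_n(K)=(K^{2\nu+2\mu-1}n^{-1}\log n)^{(d+1)/(4\mu)},\qquad L=K\tau^{-2/(d+1)}.$$

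Call $K$ admissible if $K\ge K_0$ and $V_n(K)\le c_0$, where $K_0$ is a large constant and $c_0$ a small one. Write $\hat f_K$ for the resulting estimator. None of these choices involves the smoothness of $f$.

The remaining parameter can be chosen from the data, by combining the median device of Nemirovski and Yudin [18] with the rule of Lepski [15]. Split the sample into $J=\lceil32\log n\rceil$ blocks of size $n'=\lfloor n/J\rfloor$. For each dyadic $K$ admissible for $n'$, compute $\hat f_K$ from every block. Among these $J$ functions, let $\bar f_K$ be one at the centre of the smallest $L_2$ ball that contains more than half of them.

Put $u_K=C_1\{V_{n'}(K)+\varepsilon_{n'}\}$, with $C_1$ as in (4.1) below. Let $\hat K$ be the least $K$ such that

$$\|\bar f_K-\bar f_{K'}\|\le18\,u_{K'}^{1/2}\qquad\text{for all }K'\ge K.$$

The data-driven estimator $\hat f^{\rm ad}$ is the projection of $\bar f_{\hat K}$ onto $\{g:\|g\|\le n\}$.

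**4. Theoretical properties.**

4.1. *Rates of convergence.* For $\beta>0$ and $p\ge0$, let $\mathcal F_{\beta p}$ be the class of densities $f$ with

$$\int|f^{\rm ft}(t)|^2(1+|t|^2)^\beta\,dt\le C,\qquad\int|x|^pf(x)\,dx\le C.$$

When $p=0$ and $C\ge1$, this is the full Sobolev ball. Define the exponents

$$\kappa_1=\frac{2\beta}{2\beta(1+\theta)+2\nu+d},\qquad\kappa_2=\frac{2\beta}{8\mu\beta/(d+1)+2\nu+2\mu-1}.$$

THEOREM 4.1. *In each of Cases* A1, A2 *and* B *there is a constant $C_1$ such that, for every square-integrable density $f$ with $\int|x|^pf\le C$ and every admissible $K$,*

$$E\|\hat f_K-f\|^2\le C_1\Big\{\int_{|t|\ge K}|f^{\rm ft}|^2+V_n(K)+\varepsilon_n\Big\}.\tag{4.1}$$

*Consequently, if $K$ is chosen so that $K^{-2\beta}\asymp V_n(K)$, then*

$$\sup_{f\in\mathcal F_{\beta p}}E\|\hat f_K-f\|^2=\begin{cases}O(n^{-\kappa_1}+\varepsilon_n)&\text{in Cases A1 and A2},\\ O\{(n^{-1}\log n)^{\kappa_2}+\varepsilon_n\}&\text{in Case B}.\end{cases}\tag{4.2}$$

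4.2. *Optimality.* Let $\mathcal R_n=\inf\sup_{f\in\mathcal F_{\beta p}}E\|\hat f-f\|^2$, where the infimum is over all estimators.

THEOREM 4.2. *Let $C$ be sufficiently large.*

(a) *For all $\mu\ge1$ and $p\ge0$, we have $\mathcal R_n\gtrsim\{n(\log n)^\theta\}^{-\kappa_1}$.*

(b) *If $p=0$ and $\Psi(t)=\lambda|t|+\lambda_0$ for constants $\lambda>0$ and $\lambda_0$, then $\mathcal R_n\gtrsim n^{-\kappa_2}$.*

To interpret the theorems, suppose first that $\varphi$ has no zeros outside $\mathcal D$, as in examples (i) and (iii). Then they give the following conclusions.

- For every $d\ge2$ and $\mu\ge1$, the risk $\mathcal R_n$ is of the classical order $n^{-2\beta/(2\beta+2\nu+d)}$ if and only if $p\ge2\mu-1$. Otherwise it is larger by a power of $n$.
- If $\mu<(d+1)/2$, then $\mathcal R_n$ equals $n^{-\kappa_1}$ up to a logarithmic factor, for all $\beta$ and $p$. This includes simple zeros in every dimension $d\ge2$.
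- If $p=0$ and the zeros lie on equally spaced spheres, then $\mathcal R_n$ equals $n^{-\min(\kappa_1,\kappa_2)}$ up to a logarithmic factor, for all $\mu$.

For the last statement, note that when $p=0$ the denominator of $\kappa_2$ exceeds that of $\kappa_1$ by

$$(2\mu-d-1)\Big\{1+\frac{2\beta(d-1)}{d(d+1)}\Big\}.$$

So the regime changes at $\mu=(d+1)/2$. Below this value, the hardest densities are spread over a large ball. Above it, they are trains of thin pulses along a long tube.

For the general convex bodies of example (ii), the exponent $\kappa_1$ is optimal whenever $\varepsilon_n=O(n^{-\kappa_1})$. If the low-frequency zeros are regular and $p=0$, this covers all $\beta\le d(2d+1)/(2d-2)$.

For $p=0$ and $\beta\to\infty$, the two exponents tend to $d/(d+2\mu-1)$ and $(d+1)/(4\mu)$. Both limits exceed $1/(2\mu)$. This gain is not available to ridge or kernel methods. Indeed, an estimator with Fourier transform $M\hat f_W^{\rm ft}$, where $M$ is nonrandom, has risk

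$$(2\pi)^{-d}\int\big\{|1-M\varphi|^2|f^{\rm ft}|^2+n^{-1}|M|^2(1-|\varphi f^{\rm ft}|^2)\big\}.$$

Suppose that $f^{\rm ft}\ne0$ at some zero of $\varphi$ in $\mathcal D$. Near that point, $|\varphi|\le n^{-1/2}$ on a set of measure $\asymp n^{-1/(2\mu)}$. There the integrand is bounded below, whether or not $|M\varphi|\le\frac12$.

Nor is the gain available when the zero set is flat. For an error uniform on a cube, restricting to product densities reduces the problem to one dimension, where Theorem 4.3 of [11] applies.

Some questions remain open. We do not determine the exact logarithmic factor when $p<2\mu-1$. We also have no matching bounds when $\mu\ge(d+1)/2$ and $0<p<2\mu-1$, or when $\mu>(d+1)/2$, $p=0$ and the zeros are not equally spaced spheres.

4.3. *Adaptivity.* Not knowing $\beta$ costs at most a logarithmic factor.

THEOREM 4.3. *In each of the three cases, and for every $\beta>0$, the estimator $\hat f^{\rm ad}$ satisfies (4.2) with $n$ replaced by $n'\asymp n/\log n$ on the right-hand side.*

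**5. Proofs.** We write

$$B=K^{\nu+d/2},\qquad\gamma=d+1-2\mu.$$

5.1. *Preparatory lemma.* Call $b$ a symbol of order $m$ if it is supported in the support of $\chi_K$ and $|\partial^\alpha b|\lesssim|t|^{m-|\alpha|}$ for each $\alpha$, uniformly in $K$.

LEMMA 5.1. *Let $b$ be a symbol of order $m\ge0$, let $P$ be a trigonometric polynomial, and let $l\ge1$ be an integer. If $k^{\rm ft}=b\,P(\Psi)R^l_\pm(\Psi)$, with either sign, then*

$$|k(z)|\lesssim K^{m+(d+1)/2}\,|z|^{l-(d+1)/2}\qquad(|z|\ge1),\tag{5.1}$$

$$\int_{|z-x|\le1}|k(z)|^2\,dz\lesssim K^{2m+d}(1+|x|)^{2l-d-1}\qquad(x\in\mathbb R^d).\tag{5.2}$$

*In particular, these bounds hold for $k_e$ with $m=\nu$ and $l=\mu$. Moreover,*

$$\int_{z\cdot e\ge|z|/2}|k_e(z)|^2\,dz\lesssim B^2.\tag{5.3}$$

PROOF. Put $F=PR^l_\pm$.

*Step 1: Bounded $z$.* The distribution $F$ is periodic, with $j$th Fourier coefficient $O(1+|j|^{l-1})$. Hence $F=(1+d/d\rho)^lF_0$, where $F_0$ is periodic and locally square-integrable. For any $G$ we have $G'(\Psi)=|\nabla\Psi|^{-2}\nabla\Psi\cdot\nabla\{G(\Psi)\}$. Applying this repeatedly gives

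$$k^{\rm ft}=\sum_{|\alpha|\le l}\partial^\alpha\{b_\alpha F_0(\Psi)\},$$

where the $b_\alpha$ are symbols of order $m$. By the coarea formula, $\|b_\alpha F_0(\Psi)\|^2\lesssim K^{2m+d}$. Plancherel's identity now yields $\int_{|z|\le4}|k|^2\lesssim K^{2m+d}$, which proves (5.2) for $|x|\le3$.

*Step 2: Integration over the level sets.* Let $z=r\omega$, with $r\ge1$ and $|\omega|=1$. Then

$$k(z)=(2\pi)^{-d}\int F(\rho)I(\rho)\,d\rho,\qquad I(\rho)=\int_{\Sigma_\rho}e^{-irt\cdot\omega}\frac{b(t)}{|\nabla\Psi(t)|}\,dS(t).$$

We use the following form of stationary phase ([13], Section 7.7; [19], Chapter 1). Consider $\int e^{i\Lambda\Phi}g$ over the unit sphere. Suppose that $\Phi$ and $g$ have bounded derivatives of all orders, including those in auxiliary parameters, and that the critical points of $\Phi$ are uniformly nondegenerate. Then the integral is a sum, over the critical points, of terms $e^{i\Lambda\Phi_c}g_c(\Lambda)$, where $\Phi_c$ is the critical value. Each $\partial_\Lambda^jg_c$, and each of its derivatives in the parameters, is $O(\Lambda^{-(d-1)/2-j})$. If $g$ vanishes in a fixed neighbourhood of a critical point, the corresponding $g_c$ and its derivatives are rapidly decreasing.

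Parametrize $\rho^{-1}\Sigma_\rho$ by its normal vector. By (2.2), (2.3) and the implicit function theorem, the hypotheses hold with $\Lambda=\rho r$ and parameters $\log\rho$ and $\omega$. The critical points are those with $\mathbf n=\pm\omega$. Let $H(\rho,\omega)=\max_{t\in\Sigma_\rho}t\cdot\omega$. We obtain

$$I(\rho)=r^{-(d-1)/2}\sum_\pm e^{\mp irH(\rho,\pm\omega)}\,b_\pm(\rho,r,\omega),\tag{5.4}$$

where $b_\pm$ is supported in $\rho\lesssim K$ and all its derivatives in $\rho$ and $r$ are $O(K^{m+(d-1)/2})$. Also, $\partial_\rho H$ is the value of $1/|\nabla\Psi|$ at the maximizing point. Thus $\partial_\rho H\asymp1$, and the higher $\rho$-derivatives of $H$ are bounded.

*Step 3: Integration across the zeros.* Take a partition of unity on $[\rho_0,\infty)$ with uniformly bounded derivatives, indexed by the zeros $j\pi>\rho_0$. Let its $j$th member be supported near $j\pi$ and a fixed distance away from the other zeros. Only $O(K)$ members contribute.

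On the $j$th piece, and for each sign in (5.4), substitute $y=H(\rho,\pm\omega)-H(j\pi,\pm\omega)$. This change of variable is increasing and uniformly smooth. It turns $F$ into a smooth multiple of $(y+i0)^{-l}$ if $F=PR_+^l$, and of $(y-i0)^{-l}$ if $F=PR_-^l$. Therefore

$$k(r\omega)=r^{-(d-1)/2}\sum_\pm\sum_{j}e^{\mp irH(j\pi,\pm\omega)}A_j^\pm(r),\tag{5.5}$$

where $A_j^\pm(r)$ is the result of applying $(y+i0)^{-l}$ or $(y-i0)^{-l}$ to $e^{\mp iry}g_j^\pm(y,r)$. The functions $g_j^\pm$ are supported in a fixed interval of $y$, and all their derivatives are $O(K^{m+(d-1)/2})$.

Now $(y+i0)^{-l}=c_l\int_0^\infty u^{l-1}e^{iuy}\,du$, and $(y-i0)^{-l}$ is its conjugate. The Fourier transform of $g_j^\pm$ in $y$ is rapidly decreasing. It follows that

$$|A_j^\pm(r)|+|\partial_rA_j^\pm(r)|\lesssim K^{m+(d-1)/2}\,r^{l-1}.\tag{5.6}$$

The same formula shows that $r^{l-1}$ may be replaced by any negative power of $r$ for $A_j^-$ when $F=PR_+^l$, and for $A_j^+$ when $F=PR_-^l$. Summing (5.6) over $j$ proves (5.1).

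*Step 4: Summation in mean square.* For fixed $\omega$ and sign, the frequencies $H(j\pi,\pm\omega)$ are uniformly separated. For any such frequencies $h_j$, and any interval $\mathcal I$ of length 2, Ingham's inequality [14] states that

$$\int_{\mathcal I}\Big|\sum_jc_je^{ih_jr}\Big|^2dr\lesssim\sum_j|c_j|^2.$$

On $\mathcal I=[R,R+2]$, write $A_j^\pm(r)=A_j^\pm(R)+\int_R^r\partial_rA_j^\pm$, and apply Minkowski's inequality, Ingham's inequality and (5.6). This gives

$$\int_R^{R+2}|k(r\omega)|^2\,dr\lesssim K^{2m+d}R^{2l-d-1}.\tag{5.7}$$

If $|x|>3$, the unit ball about $x$ lies in such a radial interval, with $\omega$ in a cap of measure $O(|x|^{1-d})$. Integration in polar coordinates proves (5.2).

*Step 5: The quiet cone.* Let $\omega\cdot e\ge\frac12$, and consider the $R_-^\mu$ term in (2.4). Its $A_j^+$ is rapidly decreasing in $r$, by Step 3. Its symbol vanishes where $\mathbf n$ is near $-\omega$, so its $A_j^-$ is rapidly decreasing too, by Step 2. The $R_+^\mu$ term is treated in the same way, with the signs exchanged. Hence (5.7) holds for $k_e$ with any negative power of $R$. Together with Step 1, this proves (5.3). $\square$

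5.2. *Proof of Theorem* 4.1 *in Cases* A1 *and* A2. Since $|f^{\rm ft}|\le1$, the usual bias–variance calculation gives

$$E\int|\tilde f_0^{\rm ft}-\chi_0f^{\rm ft}|^2\le\int\frac{\chi_0^2}{1+n|\varphi|^2}\lesssim\varepsilon_n.\tag{5.8}$$

Put $\mathcal K(x,y)=k_{e(x)}(x-y)$. By (5.1), $\mathcal K(x,W)$ is integrable in both cases. By (2.5), its mean is $v_K*f(x)$. Split the kernel as $\mathcal K=\mathcal K_0+\mathcal K_1$, where

$$\mathcal K_1(x,y)=\mathcal K(x,y)\,\mathbf 1\{|x|>L,\ |y|>|x|/4,\ |x-y|>L\}.$$

In Case A1, $\mathcal K_1=0$. For $i=0,1$, let $Z_i(x)$ be the real part of $n^{-1}\sum_j\{\mathcal K_i(x,W_j)-E\mathcal K_i(x,W)\}$.

*The near part.* We claim that

$$\int|\mathcal K_0(x,y)|^2\,dx\lesssim B^2\{1+\min(L,|y|)\}^{2\mu-1}.\tag{5.9}$$

There are three regions of $x$ to consider.

- If $|y|\le|x|/4$, then $z=x-y$ satisfies $z\cdot e(x)\ge|z|/2$. By (5.3), this region contributes $O(B^2)$.
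- If $|y|>|x|/4$ and $|x-y|\le L$, then $|x-y|\le\min(L,5|y|)$. Summing (5.2) over unit balls gives the required bound.
- The remaining region occurs only in Case A2. In it, $|x|\le L<|x-y|$ and $|y|\ge L/5$. Since $\gamma>0$, (5.2) bounds its contribution by a multiple of $B^2L^{-\gamma}L^d=B^2L^{2\mu-1}$.

Taking expectations in (5.9), we obtain $E\|Z_0\|^2\lesssim B^2/n$ in Case A1, and $E\|Z_0\|^2\lesssim B^2L^{2\mu-1-p}/n$ in Case A2. In both cases the bound equals $V_n(K)$. Hence $\tilde f=f+\Delta+Z_1$, where

$$E\|\Delta\|^2\lesssim\int_{|t|\ge K}|f^{\rm ft}|^2+V_n(K)+\varepsilon_n.\tag{5.10}$$

This completes Case A1.

*The far part.* In Case A2, the definitions of $L$ and $\tau$ give

$$\tau^2=B^2L^{-\gamma-p}/n,\qquad\tau^2L^d=\tau L^{-p}=V_n(K).$$

Put $\sigma^2(x)=n^{-1}E|\mathcal K_1(x,W)|^2$. Condition on $X$, and recall that $f_\delta$ is bounded with compact support and that $L$ is large. Then (5.2) gives

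$$\sigma^2(x)\lesssim\frac{B^2}{n}\int_{|u|\ge L/5}(L+|x-u|)^{-\gamma}f(u)\,du.$$

Fix $q\ge4$ with $q\gamma/2>d$. Minkowski's inequality in $L_{q/2}$, with the bound $P(|X|\ge L/5)\lesssim L^{-p}$, shows that $\int\sigma^q\lesssim\tau^qL^d$.

Next, (5.1) gives $|k_e(z)|\lesssim K^{1/2}B|z|^{-\gamma/2}$ for $|z|\ge1$. Therefore

$$n^{1-q}\int E|\mathcal K_1(x,W)|^q\,dx\lesssim n^{1-q}L^{-p}K^{q/2}B^qL^{d-q\gamma/2}=\tau^qL^d\,K\Big(\frac{KL^p}{n}\Big)^{q/2-1}.$$

The right-hand side is at most $\tau^qL^d$, because $L^p\le n/B^2\le n/K^2$ and $q\ge4$. Rosenthal's inequality now gives $\int E|Z_1|^q\lesssim\tau^qL^d$. Consequently

$$\int E(|Z_1|-\tau)_+^2\le\tau^{2-q}\int E|Z_1|^q\lesssim V_n(K).\tag{5.11}$$

*Thresholding.* For real numbers $f\ge0$, $\Delta$ and $Z$,

$$|(f+\Delta+Z-\tau)_+-f|\le|\Delta|+\min(f,2\tau)+(|Z|-\tau)_+.\tag{5.12}$$

To see this, note that if $\Delta=0$ and $|Z|\le\tau$, then $(f+Z-\tau)_+$ lies between $(f-2\tau)_+$ and $f$. The general case follows because the positive part is a contraction.

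Apply (5.12) for $|x|>L$, and note that $Z_1=0$ for $|x|\le L$. We have

$$\int_{|x|>L}\min(f,2\tau)^2\le2\tau P(|X|>L)\lesssim V_n(K).$$

Together with (5.10) and (5.11), this proves (4.1).

5.3. *Proof of Theorem* 4.1 *in Case* B. Now $\gamma\le0$. The definitions and admissibility give

$$\tau=(K/L)^{(d+1)/2},\qquad\tau^2=B^2L^{-\gamma}n^{-1}\log n,\qquad K\le L\le n^2,\qquad K\log n\le n.$$

*The effect of truncation.* We claim that

$$\sup_x|k^L*f_\delta(x)-v_K(x)|\lesssim\tau.\tag{5.13}$$

Fix an integer $J\ge\mu+\nu$, and expand $\chi\{(x-y)/L\}$ in powers of $y$. This gives

$$k^L*f_\delta(x)=\sum_{|\alpha|<J}\frac{(-L)^{-|\alpha|}}{\alpha!}(\partial^\alpha\chi)(x/L)\,\{k_e*(y^\alpha f_\delta)\}(x)+\text{remainder}.$$

The remainder vanishes unless $|x|\asymp L$. By (5.1) it is $O(L^{-J}K^\nu L^\mu\tau)=O(\tau)$.

The term with $\alpha=0$ is $\chi(x/L)v_K(x)$. It differs from $v_K(x)$ by $O(\tau)$, since $v_K$ decreases rapidly for $|x|\ge1$, uniformly in $K$.

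For $\alpha\ne0$, the function $k_e*(y^\alpha f_\delta)$ has Fourier transform $(-i)^{|\alpha|}k_e^{\rm ft}\,\partial^\alpha\varphi$. By (2.1), this is a finite sum of terms of the type treated in Lemma 5.1, with $m=0$ and $l=\min(|\alpha|,\mu)$. Since $(\partial^\alpha\chi)(x/L)$ vanishes unless $|x|\asymp L$, (5.1) bounds the corresponding term by a multiple of $L^{l-|\alpha|}\tau\le\tau$. This proves (5.13).

*The noise.* Split $k^L$ into its restrictions to $|z|\le1$ and $|z|>1$. Let $Z_0$ and $Z_1$ be the real parts of the corresponding centred averages. By (5.2),

$$E\|Z_0\|^2\lesssim B^2/n\lesssim\tau.$$

Also by (5.2), $\sigma^2(x)=EZ_1(x)^2$ satisfies

$$\sup_x\sigma^2(x)\lesssim\tau^2/\log n,\qquad\int\sigma^2\lesssim\tau^2L^d\le n^{2d}.$$

By (5.1), each summand of $Z_1(x)$ is $O(K^{1/2}BL^{-\gamma/2}/n)=O(\tau/\log n)$.

Take $\Lambda=c\tau^{-1}\log n$, with $c$ so small that $\Lambda$ times each summand is at most 1 in modulus. Then $E\cosh\{\Lambda Z_1(x)\}\le\exp\{\Lambda^2\sigma^2(x)\}$. For large $A$ we have

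$$(|Z_1|-A\tau/2)_+^2\lesssim\Lambda^{-2}e^{-\Lambda A\tau/2}\{\cosh(\Lambda Z_1)-1\}.$$

Hence, for a constant $c'$ not depending on $A$,

$$\int E(|Z_1|-A\tau/2)_+^2\lesssim n^{c'-cA/2}\int\sigma^2\lesssim n^{-1},$$

provided $A$ is large enough.

Finally, apply (5.12) with threshold $A\tau$ and with $Z=Z_1+\Re(k^L*f_\delta-v_K)*f$. By (5.13), the second summand is at most $A\tau/2$ in modulus. The corresponding $\Delta$ satisfies (5.10), by (5.8) and the bound on $Z_0$. Also $\int\min(f,2A\tau)^2\le2A\tau$. This proves (4.1).

In all three cases, (4.2) follows because $\int_{|t|\ge K}|f^{\rm ft}|^2\le CK^{-2\beta}$ on $\mathcal F_{\beta p}$. $\square$

5.4. *Proof of Theorem* 4.2(a). For a density $f_0$ and a perturbation $h$, write

$$\chi^2(h)=\int\frac{(h*f_\delta)^2}{f_0*f_\delta}.$$

We use Fano's method in the following form ([22], Theorem 2.5). Suppose that $f_0$ and at least $e^{cN}$ densities $f_0+h$ belong to $\mathcal F_{\beta p}$ and are pairwise $D$-separated in $L_2$. Suppose also that $n\chi^2(h)\le cN/16$ for each of these $h$. Then $\mathcal R_n\gtrsim D^2$.

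Any set containing at least half of $\{-1,1\}^N$ has a subset of size $e^{cN}$ with pairwise Hamming distances at least $N/8$, for large $N$. This follows by greedy selection and Hoeffding's inequality.

Let $w(x)\propto(1+|x|^2)^{-J}$ be a density, where $J$ is an integer with $2J>\max(d+p,\nu)$. Below, $c_1$ is a small constant.

*The case $\theta=0$.* The construction is the classical one; compare Fan [7]. Take $f_0=w$, an integer $K\asymp n^{1/(2\beta+2\nu+d)}$, and $N=K^d$. Let $v$ be the $J$th iterated Laplacian of a nonzero smooth function supported in $\{|x|<\frac12\}$. For $\eta\in\{-1,1\}^N$, put

$$h_\eta(x)=c_1K^{-\beta}\sum_{i\in\{1,\dots,K\}^d}\eta_i\,v(Kx-i).$$

The Sobolev norm of $h_\eta$ of order $m$ is $O(c_1K^{m-\beta})$ for $m=-2J$ and for integers $m\ge0$. By interpolation, the same holds for all $m\ge-2J$. So $f_0+h_\eta\in\mathcal F_{\beta p}$ for large $n$.

The function $h_\eta*f_\delta$ is supported in a fixed ball, and $|\varphi|\lesssim(1+|t|)^{-\nu}$. Hence $n\chi^2(h_\eta)\lesssim c_1^2nK^{-2\beta-2\nu}\asymp c_1^2N$. The separation is of order $c_1K^{-\beta}$, which gives the result.

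*The case $\theta>0$.* For large $K$, define $L$ and $f_0$ by

$$L^{d+2p}=K^{2\beta}/\log K,\qquad f_0=(1-\tfrac12L^{-p})\,w+\tfrac12L^{-p-d}\,w(\cdot/L).$$

The surfaces $\Sigma_{j\pi}$ are uniformly separated. For a large constant $c_2$, their parts in $\{t_1\ge K,\ |t|\le c_2K\}$ have total area $\asymp K^d$. We may therefore choose points $\xi_1,\dots,\xi_N$ on these parts, at mutual distances at least $3/L$, with

$$N\asymp K^dL^{d-1}.$$

Let $v$ be a nonzero real Schwartz function with $v^{\rm ft}$ supported in the unit ball. Put

$$h_\eta(x)=c_1K^{-\beta}(NL^d)^{-1/2}\,v(x/L)\,S_\eta(x),\qquad S_\eta(x)=\sum_{i=1}^N\eta_i\cos(\xi_i\cdot x).$$

The $N$ summands of $h_\eta$ have disjoint Fourier supports, consisting of the balls of radius $1/L$ about $\pm\xi_i$. Thus $\int h_\eta=0$, and the Sobolev norm of $h_\eta$ of order $\beta$ is $O(c_1)$. Also $\|h_\eta\|\asymp c_1K^{-\beta}$, and $\|h_\eta-h_{\eta'}\|\asymp c_1K^{-\beta}$ at Hamming distance at least $N/8$.

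We next check positivity. We have $|\nabla S_\eta|\lesssim KN$, and both $L$ and $N$ are bounded by powers of $K$. Apply Hoeffding's inequality on a grid of polynomial size. It shows that at least half of all $\eta$ satisfy

$$\sup_{|x|\le LN}|S_\eta(x)|\lesssim(N\log K)^{1/2}.$$

For $|x|>LN$, we have $|S_\eta|\le N$ and $|v(x/L)|\lesssim w(x/L)/N$. For these $\eta$, therefore,

$$|h_\eta(x)|\lesssim c_1K^{-\beta}L^{-d/2}(\log K)^{1/2}\,w(x/L)=c_1L^{-p-d}\,w(x/L).$$

So $|h_\eta|\le f_0$ when $c_1$ is small, and $f_0+h_\eta\in\mathcal F_{\beta p}$.

Since $f_\delta$ has compact support, $f_0*f_\delta\gtrsim L^{-p-d}w(\cdot/L)$. Plancherel's identity gives

$$\chi^2(h_\eta)\lesssim L^{p+d}\sum_{|\alpha|\le J}L^{-2|\alpha|}\,\|\partial^\alpha(\varphi\,h_\eta^{\rm ft})\|^2.$$

Within distance $1/L$ of $\xi_i$ we have $|\sin\Psi|\lesssim1/L$. By (2.1) and (2.2), it follows that $L^{-|\alpha|}|\partial^\alpha\varphi|\lesssim K^{-\nu}L^{-\mu}$ there. The same holds near $-\xi_i$, because $\varphi(-t)=\overline{\varphi(t)}$. Also $L^{-|\alpha|}\|\partial^\alpha h_\eta^{\rm ft}\|\lesssim c_1K^{-\beta}$. Hence

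$$\chi^2(h_\eta)\lesssim c_1^2\,K^{-2\beta-2\nu}L^{p+d-2\mu}.$$

For small $c_1$, Fano's condition is therefore satisfied if

$$n\asymp K^{2\beta+2\nu+d}L^{2\mu-1-p}=K^{2\beta/\kappa_1}(\log K)^{-\theta}.$$

With this choice, $\mathcal R_n\gtrsim K^{-2\beta}\asymp\{n(\log n)^\theta\}^{-\kappa_1}$. $\square$

5.5. *Proof of Theorem* 4.2(b). Write $x=(x_1,x')$, and put

$$L=K^{1+4\beta/(d+1)},\qquad\ell=(L/K)^{1/2},\qquad Tx=(x_1/L,\ x'/\ell).$$

Then $\ell\ge1$ and $L\ell^{d-1}=K^{2\beta+1}$. The zeros of $\varphi$ in $\mathcal D$ lie on the spheres of radii $r_j=(j\pi-\lambda_0)/\lambda$. Take a nonzero smooth function $\psi\ge0$ supported in $(1,2)$, and define

$$S(x_1)=\frac1K\sum_j\psi(j/K)\cos(r_jx_1),\qquad Q(x_1)=\sum_{i\in\mathbb Z}\frac1{1+K^2(x_1-2\lambda i)^2}.$$

Poisson summation gives $|S|\lesssim Q$. The integrals of $Q$ and $Q^2$ over a period are both of order $1/K$, and $|Q^{(m)}|\lesssim K^mQ$ for each $m$.

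With $v$ and $w$ as in the case $\theta>0$ above, let $f_0$ be the equal mixture of the two densities proportional to $w(Tx)Q(x_1)$ and to $w(Tx)$. Their normalizing factors are of order $K^{-2\beta}$ and $K^{-2\beta-1}$, respectively. For integers $m\ge0$, the squared Sobolev norm of $f_0$ of order $m$ is $O(K^{2m-2\beta})$. By interpolation, its norm of order $\beta$ is bounded.

Put

$$h(x)=c_1K^{-2\beta}\,v(Tx)\,S(x_1).$$

For small $c_1$ we have $|h|\le f_0$. The transform $h^{\rm ft}$ is supported in the disjoint boxes

$$|t_1\mp r_j|\le1/L,\qquad|t'|\le1/\ell,\qquad K\le j\le2K.$$

So $\int h=0$ and $\|h\|\asymp c_1K^{-\beta}$, and both $f_0$ and $f_0+h$ belong to $\mathcal F_{\beta0}$.

Let $\partial_T=(L^{-1}\partial_{t_1},\ \ell^{-1}\partial_{t'})$. Since $K\ell^2=L$, the function $|t|-r_j$ and all its $\partial_T$-derivatives are $O(1/L)$ on the $j$th boxes. By (2.1), $|\partial_T^\alpha\varphi|\lesssim K^{-\nu}L^{-\mu}$ there. Moreover, $\|\partial_T^\alpha h^{\rm ft}\|\lesssim K^{-\beta}$ and $f_0*f_\delta\gtrsim K^{-2\beta-1}w(T\,\cdot)$. Plancherel's identity gives

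$$\chi^2(h)\lesssim K^{2\beta+1}\sum_{|\alpha|\le J}\|\partial_T^\alpha(\varphi\,h^{\rm ft})\|^2\lesssim K^{1-2\nu}L^{-2\mu}=K^{-2\beta/\kappa_2}.$$

Choose $K$ so that the right-hand side equals $1/n$. Le Cam's two-point bound ([22], Theorem 2.2) then gives $\mathcal R_n\gtrsim\|h\|^2\asymp n^{-\kappa_2}$. $\square$

5.6. *Proof of Theorem* 4.3. Put $b_K=C_1\int_{|t|\ge K}|f^{\rm ft}|^2$. By (4.1) and Markov's inequality, each block estimator is within $2(b_K+u_K)^{1/2}$ of $f$ with probability at least $\frac34$. By Hoeffding's inequality, more than half of them are this close, except with probability $e^{-J/8}\le n^{-4}$. The triangle inequality then gives

$$\|\bar f_K-f\|\le6(b_K+u_K)^{1/2}.$$

There are $O(\log n)$ values of $K$, so this holds for all of them outside an event of probability $O(n^{-3})$.

For large $n$ there is an admissible dyadic $K^*$ such that $(K^*)^{-2\beta}\asymp V_{n'}(K^*)$ and $b_{K^*}\le u_{K^*}$ throughout $\mathcal F_{\beta p}$. Since $b_K$ decreases and $u_K$ increases, we have $\|\bar f_K-f\|\le9u_K^{1/2}$ for all $K\ge K^*$ on the good event. Hence $\hat K\le K^*$, and

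$$\|\bar f_{\hat K}-f\|\le27\,u_{K^*}^{1/2}.$$

For large $n$ the final projection does not increase the error. It also ensures that the exceptional event contributes $O(n^2n^{-3})$ to the risk. $\square$
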